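\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\O{\Omega}
\def\De{\Delta}
\def\n{\nabla}
\def\w{\omega}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}

\begin{document}

\title{A Reilly type formula for vector fields and the Heintze-Karcher inequality under a Ricci curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish a Reilly type integral inequality in which the weight $V=\cosh r$ enters only through its gradient and its Laplacian. With it we prove the Heintze-Karcher type inequality $\int_{\partial\O}V/H\geq\int_\O\De V$ of Qiu and Xia, together with its rigidity, under the assumption $\Ric\geq-(n-1)g$. We also show that $\int_\O\De V$ cannot be replaced by $n\int_\O V$, even for metrics with $\Sect\geq-1$ arbitrarily close to that of a hyperbolic ball. This answers both questions raised by Qiu and Xia.
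\end{abstract}

\section{Introduction}

Reilly's formula \cite{Re1} relates the Ricci curvature of a compact manifold to the mean curvature of its boundary. Before recalling some of its consequences, we fix the notation. Let $(\O^n,g)$, $n\geq2$, be a compact connected Riemannian manifold with smooth nonempty boundary $M$, outward unit normal $\nu$ and interior $\O^\circ$. The symbols $\n$, $\De$, $\n^2$ always refer to $g$. The normalized mean curvature of $M$ is $H=\frac1{n-1}\Div_M\nu$. We omit the Riemannian measures from integrals.

From Reilly's formula Ros derived the following inequality, which goes back to Heintze and Karcher \cite{HK}.

\medskip
\noindent{\bf Theorem A.} (Ros \cite{Ros}) {\it If $\Ric\geq0$ and $H>0$, then $\int_M\frac1H\geq n\,{\rm Vol}(\O)$, with equality only for Euclidean balls.}
\medskip

In hyperbolic space a weight is needed. We write $r$ for the distance to a fixed point $p$, and $V=\cosh r$.

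\medskip
\noindent{\bf Theorem B.} (Brendle \cite{Br}) {\it If $\O\subset\HH^n$ and $H>0$, then
\begin{equation}\label{strong}
\int_M\frac VH\geq n\int_\O V,
\end{equation}
with equality only for geodesic balls.}
\medskip

Qiu and Xia found a weighted Reilly formula and used it to extend Theorem B to variable curvature. Chahine later weakened their hypothesis.

\medskip
\noindent{\bf Theorem C.} (Qiu-Xia \cite{QX}, Chahine \cite{Ch}) {\it Let $p\in\O$ and $H>0$. If $\Sect\geq-1$, or more generally if $n\geq3$ and the $(n-2)$-Ricci curvature is at least $-(n-2)$, then
\begin{equation}\label{HK}
\int_M\frac VH\geq\int_MV_\nu=\int_\O\De V,
\end{equation}
with equality only for geodesic balls of $\HH^n$.}
\medskip

Two questions were posed in \cite{QX}. Does \eqref{HK} hold when only $\Ric\geq-(n-1)g$? Can it be strengthened to \eqref{strong}? To our knowledge, Chahine's theorem is the best previous result on the first question, and in dimension three it still requires $\Sect\geq-1$. The obstacle is that the weighted Reilly formula contains the full Hessian of $V$, which the Ricci curvature does not bound. The later developments for sub-static manifolds \cite{LX,FP} also rest on a pointwise condition on $\n^2V$. In this paper we show that the answer to the first question is yes and the answer to the second is no.

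We must first be precise about $r$. Let $(N^n,g)$ be a connected, metrically complete Riemannian manifold, with or without boundary, which contains $\O$ as a domain. The case $N=\O$ is allowed. Let $p$ be an interior point of $N$, not necessarily in $\O$, and let $r={\rm dist}_N(p,\cdot)$. We assume:
\begin{itemize}
\item[$(\star)$] almost every point of $N$ is joined to $p$ by a minimizing geodesic lying in the interior of $N$.
\end{itemize}
This is automatic if $\partial N$ is empty or convex. It is implicit in Theorem C, whose proofs apply comparison theorems to $r$, and it cannot be omitted there, see Theorem \ref{counter}(iii). In \eqref{HK}, $V_\nu$ is the one-sided normal derivative taken from inside $\O$. The Laplacian $\De V$ is a measure on $\O^\circ$, which includes its singular part on the cut locus.

Our first result is the integral formula. Put
\[
m=n-1,\qquad E=\Ric+mg,\qquad \w=\n\log V,\qquad \tau=|\w|^2=\tanh^2r,
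\]
and let $\mu_a$ be the function $nV-\De V$, computed pointwise off the cut locus. For a symmetric $2$-tensor $P$ let $Q(P)=|P|^2-(\tr P)^2$. For a vector $Y$ let $|\w\wedge Y|^2=\tau|Y|^2-\<Y,\w\>^2$.

\begin{theorem}\label{formula}
Assume $(\star)$ and $\Ric\geq-mg$ on $N$. Let $\alpha,\beta:\RR\to\RR$ be bounded, continuous and piecewise linear with finitely many corners, with $\alpha(0)=1$ and $\beta(0)=0$. Let $\xi\in H_0^1(\O)$. Evaluating $\alpha,\beta,\alpha',\beta'$ at $\xi$, set
\begin{gather*}
Y=\n\xi-\beta\w,\qquad Z=\sqrt V\,Y,\qquad y=\<Y,\w\>,\\
K=m\alpha^2+\beta y,\qquad \gamma=\beta\tau-2m\alpha,\qquad B=\alpha g-\tfrac12\beta\,\w\otimes\w .
\end{gather*}
If $\Div Z\in L^2(\O)$, then $Z\in H^1(\O)$, $Z=z\nu$ on $M$ for some function $z$, and
\begin{equation}\label{reilly}
-m\int_M\big(Hz^2+2\sqrt Vz+V_\nu\big)\geq\int_{\{K>0\}}(VG+K\mu_a)+\int_{\{K\leq0\}}VF .
\end{equation}
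Here, with $\sqrt V\,P$ denoting the symmetric part of $\n Z$,
\begin{align*}
G&=Q(P+B)+E(Y,Y)-m(1+2\alpha')\<Y+\alpha\w,\n\xi\>-\tfrac12(\beta'-\tfrac12)^2|\w\wedge Y|^2,\\
F&=Q(P)+\gamma\tr P+E(Y,Y)-\tfrac12(\beta'+\tfrac12)^2|\w\wedge Y|^2-m|Y|^2\\
&\qquad+(\beta'\tau-2m\alpha')\<Y,\n\xi\>+\big(2(1-\tau)\beta+\tfrac12\gamma\big)y .
\end{align*}
\end{theorem}

The values given to $\alpha',\beta'$ at corners do not matter, since $\n\xi=0$ and $\w\wedge Y=0$ a.e.\ on each level set of $\xi$. The Hessian of $V$ does not occur in \eqref{reilly}. This leads to our main result.

\begin{theorem}\label{main}
Assume $(\star)$ and $\Ric\geq-(n-1)g$ on $N$, where $n\geq2$. If $H>0$ on $M$, then
\[
\int_M\frac VH\geq\int_MV_\nu=\int_\O\De V .
\]
Equality holds if and only if $\O$ is isometric to a geodesic ball of $\HH^n$ and $\De V=nV$ in $\O^\circ$. When $N=\O$, the last condition follows from the first.
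\end{theorem}

The next theorem settles the second question and shows that $(\star)$ is needed. In all of its examples $N=\O$ and $p\in\O^\circ$.

\begin{theorem}\label{counter}
Let $n\geq2$.
\begin{itemize}
\item[(i)] The metric of any closed geodesic ball of $\HH^n$ is a $C^\infty$ limit of metrics for which $-1\leq\Sect\leq0$, $M$ is umbilic with $H>1$, $V$ is smooth, and $\int_MV/H<n\int_\O V$.
\item[(ii)] Among manifolds with $\Sect\geq-1$ and strictly convex boundary, the infimum of $\big(\int_MV/H\big)\big/\int_\O V$ is zero.
\item[(iii)] If $n\geq3$, there is a domain $\O\subset\RR^n$ with $H>0$ for which \eqref{HK} fails when $r$ is the intrinsic distance of $\O$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{main} combines \eqref{reilly} with the semilinear Dirichlet problem
\begin{equation}\label{bvp}
\left\{\begin{aligned}
\Div\big(\sqrt V(\n\xi-\beta(\xi)\w)\big)&=-\sqrt V\big(n\alpha(\xi)-\tfrac12\beta(\xi)\tau\big)&&\text{in }\O,\\
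\xi&=0&&\text{on }M,
\end{aligned}\right.
\end{equation}
for a particular choice of $\alpha$ and $\beta$. Where $\xi<1$, the function $f=1-\xi$ formally satisfies
\[
\De f=nf+\frac{1-f}{2V}(nV-\De V).
\]
In $\HH^n$ this is the equation $\De f=nf$ of \cite{QX}. In general $\xi$ may exceed $1$, and the coefficient $K$ of $\mu_a$ may become negative. We deal with the first difficulty by letting $\beta$ decrease back to zero, and with the second by using the Laplacian comparison only on $\{K>0\}$.

In Section 2 we prove Theorem \ref{formula}. Section 3 contains the proof of Theorem \ref{main}, and Section 4 the examples of Theorem \ref{counter}.

\section{Reilly type formula}

We begin with some facts about $r$. For a unit vector $\theta\in T_pN$, let $\ell(\theta)$ be the supremum of the times up to which $\exp_p(t\theta)$ is minimizing and stays in the interior of $N$. By $(\star)$ and the usual theory of the cut locus, the points $\exp_p(t\theta)$ with $0<t<\ell(\theta)$ form an open set of full measure. We call them regular. On this set $r$ is smooth, the volume element is $J\,dt\,d\theta$ with $\partial_t\log J=\De r$, and
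\begin{equation}\label{omega}
\n_\w\w=(1-\tau)\w,\qquad \n\tau=2(1-\tau)\w .
\end{equation}
Since $\mu_a=\sinh r\,(m\coth r-\De r)$, integration of the traced Riccati equation along the geodesic from $p$ gives
\begin{equation}\label{riccati}
\mu_a\sinh r=\int_0^r\sinh^2t\,\Big(\big|\n^2r-\coth t\,(g-dr^2)\big|^2+E(\partial_r,\partial_r)\Big)dt\geq0 .
\end{equation}

The function $V$ is Lipschitz on $\O$ and locally semiconcave in $\O^\circ$. For $x\in M$ put $x_s=\exp_x(-s\nu)$. By the first variation formula, the limit $V_\nu(x)=\lim_{s\downarrow0}(V(x)-V(x_s))/s$ exists, and
\begin{equation}\label{firstvar}
V_\nu(x)=\sinh r(x)\,\max_\sigma\<\sigma',\nu\>,
\end{equation}
where $\sigma'$ runs over the terminal unit tangents of shortest paths from $p$ to $x$. Let $d$ be the distance to $M$ in $\O$, and let $\chi_\delta=\min\{1,(d/\delta-1)_+\}$. By dominated convergence,
\begin{equation}\label{flux}
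-\int_\O\<\n\chi_\delta,\n V\>=\int_M\frac{V(x_\delta)-V(x_{2\delta})}{\delta}+O(\delta)\longrightarrow\int_MV_\nu\quad\text{as }\delta\to0 .
\end{equation}

The cut locus is handled by the following lemma.

\begin{lemma}\label{rays}
Let $\eta\geq0$ be integrable on $\O$. Suppose that $\eta$ is locally absolutely continuous along the regular part in $\O^\circ$ of almost every geodesic from $p$, and that $\sinh r\,\partial_r\eta\in L^1(\O)$. Then, for every Lipschitz $\chi\geq0$ with compact support in $\O^\circ$,
\[
\int_\O\chi\eta\mu_a-\int_\O\eta\<\n\chi,\n V\>\leq\int_\O\chi\,(nV\eta+\sinh r\,\partial_r\eta).
\]
\end{lemma}

\begin{proof}
Put $\Phi=\chi(nV\eta+\sinh r\,\partial_r\eta)+\eta\<\n\chi,\n V\>$, which is integrable, and $I(t,\theta)=\chi\eta J\sinh t\geq0$. Then $\partial_tI=(\Phi-\chi\eta\mu_a)J$. Hence, for almost every $\theta$ and $0<a<b<\ell(\theta)$,
\[
\int_a^b\chi\eta\mu_aJ\,dt\leq I(a,\theta)+\int_a^b\Phi J\,dt .
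\]
Let $b\uparrow\ell(\theta)$ and integrate over $\{\ell>a\}$. The function $a\mapsto(\sinh a)^{-1}\int_{\{\ell>a\}}I(a,\theta)\,d\theta$ is integrable near $0$, because $\chi\eta\in L^1$. So $\int_{\{\ell>a\}}I(a,\theta)\,d\theta\to0$ along some sequence $a\to0$, and the lemma follows.
\end{proof}

With $\eta=1$ we see that the distribution $\mu=nV-\De V$ is a nonnegative measure on $\O^\circ$. By \eqref{flux} it is finite, and $\int_\O\De V=\int_MV_\nu$.

\medskip
\noindent{\it Proof of Theorem \ref{formula}.} We identify vector fields with $1$-forms and write $v=\sqrt V$.

\smallskip
{\it Step 1. Regularity of $Z$.} We have $Z=v\,d\xi-2\beta(\xi)\,dv$, where $\xi,\beta(\xi)\in H_0^1(\O)$ and $v$ is Lipschitz. Approximating $\xi$ and $\beta(\xi)$ in $H^1$ by functions in $C_c^\infty(\O^\circ)$, we find
\begin{equation}\label{curl}
dZ=(1+2\beta')\,dv\wedge d\xi=v(\beta'+\tfrac12)\,\w\wedge Y\in L^2,
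\end{equation}
and also that $(Z,dZ)$ is an $L^2$ limit of pairs $(Z_j,dZ_j)$ with $Z_j$ compactly supported in $\O^\circ$. By the Friedrichs-Gaffney theorem (see \cite{Fr,Sc}), a $1$-form with this property and with divergence in $L^2$ belongs to $H^1(\O)$ and has vanishing tangential trace. Thus $Z\in H^1$ and $Z=z\nu$ on $M$.

\smallskip
{\it Step 2. The function $F$.} For a smooth field $Z$ with $Z=z\nu$ on $M$, the divergence theorem for $\n_ZZ-(\Div Z)Z$ gives the classical identity
\begin{equation}\label{bochner}
\int_\O\big(\tr(\n Z\circ\n Z)-(\Div Z)^2+\Ric(Z,Z)\big)=-m\int_MHz^2 .
\end{equation}
By density it holds for our $Z$. We split $\n Z$ into its symmetric and antisymmetric parts and use \eqref{curl}. The integrand on the left becomes
\[
V\Big(Q(P)-\tfrac12(\beta'+\tfrac12)^2|\w\wedge Y|^2+E(Y,Y)-m|Y|^2\Big).
\]
Next, $v\gamma\in H^1\cap L^\infty$ has trace $-2mv$, and by \eqref{omega}
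\[
\Div(v\gamma Z)=V\Big(\gamma\tr P+\tfrac12\gamma y+(\beta'\tau-2m\alpha')\<Y,\n\xi\>+2(1-\tau)\beta y\Big).
\]
Adding the integral of this to \eqref{bochner}, we obtain
\begin{equation}\label{intF}
\int_\O VF=-m\int_M(Hz^2+2vz).
\end{equation}

\smallskip
{\it Step 3. Differentiating $K$ along geodesics from $p$.} Since $\xi,Z\in H^1$, the function $K$ is locally absolutely continuous along the regular part in $\O^\circ$ of almost every such geodesic. We have $\<\w,\n\xi\>=y+\beta\tau$. Also, by \eqref{omega} and $Y=Z/v$,
\[
\n_\w y=\<\n_\w Y,\w\>+(1-\tau)y=P(\w,\w)+(1-\tfrac32\tau)y .
\]
Therefore $nVK+\sinh r\,\partial_rK=VL$, where
\[
L=\beta P(\w,\w)+nm\alpha^2+n\beta y+(2m\alpha\alpha'+\beta'y)(y+\beta\tau)+(1-\tfrac32\tau)\beta y .
\]
This function is integrable. We apply Lemma \ref{rays} with $\eta=K_+$ and $\chi=\chi_\delta$. Since $\alpha(0)=1$ and $\beta(0)=0$, we have $|K_+-m|\leq C|\xi|(1+|Y|)$. The Poincar\'e inequality in the collar $\{d<2\delta\}$ then gives
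\[
\int_\O|K_+-m|\,|\n\chi_\delta|\leq C\|\n\xi\|_{L^2(\{d<2\delta\})}\big\|1+|Y|\big\|_{L^2(\O)}\longrightarrow0 .
\]
So, by \eqref{flux} and monotone convergence,
\begin{equation}\label{intL}
\int_{\{K>0\}}K\mu_a+m\int_MV_\nu\leq\int_{\{K>0\}}VL .
\end{equation}

\smallskip
{\it Step 4. Completing the square.} Directly from the definition of $B$,
\[
Q(P+B)=Q(P)+\gamma\tr P-\beta P(\w,\w)-nm\alpha^2+m\alpha\beta\tau .
\]
Using $\<Y,\n\xi\>=|Y|^2+\beta y$ and collecting terms, we get
\begin{align*}
F-L-Q(P+B)-E(Y,Y)&=\big(\beta'-\tfrac12(\beta'+\tfrac12)^2\big)(\tau|Y|^2-y^2)\\
&\quad-m(1+2\alpha')\big(|Y|^2+(\alpha+\beta)y+\alpha\beta\tau\big).
\end{align*}
The first coefficient equals $-\frac12(\beta'-\frac12)^2$. The last bracket equals $\<Y+\alpha\w,\n\xi\>$. Thus $F-L=G$, and \eqref{reilly} follows from \eqref{intF} and \eqref{intL}. \qed

\section{Heintze-Karcher type inequality}

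We now prove Theorem \ref{main}. For $n=2$, and at the end of the equality case, we need the argument of Qiu and Xia \cite{QX}. We include it in a form that accounts for the cut locus.

\begin{lemma}\label{QXlemma}
In the setting of Theorem \ref{main}, suppose that $\n^2V\leq Vg$ at almost every point of $\O$. Then \eqref{HK} holds. If equality holds, then $\mu=0$ and $\O$ is isometric to a geodesic ball of $\HH^n$.
\end{lemma}

\begin{proof}
By semiconcavity the singular part of $\n^2V$ is nonpositive. So $A=Vg-\n^2V$ is a nonnegative tensor-valued measure on $\O^\circ$ with trace $\mu$, and $T=\mu g-A$ is nonnegative as well. Let $f$ solve $\De f=nf$ with $f=1$ on $M$. Then $f>0$. Put $u=f_\nu$, $S=\n^2f-fg$ and
\[
W=VS(\n f)+\<\n f,\n V\>\n f-|\n f|^2\n V+mf(V\n f-f\n V).
\]
Since $\tr S=0$ and $\Div S=E(\n f)$, we have, as measures,
\[
\Div W=V|S|^2+VE(\n f,\n f)+T(\n f,\n f)+mf^2\mu .
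\]
On $M$ we have $\n f=u\nu$ and $S(\nu,\nu)=m(1-Hu)$. Testing with $\chi_\delta$ and using \eqref{flux}, we find
\[
\int_\O V|S|^2+m\int_\O f^2d\mu\leq m\int_M(2uV-Hu^2V-V_\nu)\leq m\int_M\Big(\frac VH-V_\nu\Big).
\]
This proves \eqref{HK}, and equality forces $\mu=0$ and $\n^2f=fg$. By Reilly's Obata type theorem \cite{Re2}, a compact connected manifold carrying a function with $\n^2f=fg$ and boundary value $1$ is isometric to a geodesic ball of $\HH^n$.
\end{proof}

If $n=2$, then at regular points $Vg-\n^2V$ has the eigenvalues $0$ and $\mu_a\geq0$, so Lemma \ref{QXlemma} applies. In Steps 1--3 we therefore assume $n\geq3$, that is, $m\geq2$.

\medskip
{\it Step 1. The Dirichlet problem.} We choose
\[
\big(\alpha(s),\beta(s)\big)=\begin{cases}
(1,\,0),&s\leq0,\\
(1-\frac s2,\,\frac s2),&0\leq s\leq1,\\
(2-\frac{3s}2,\,2-\frac{3s}2),&1\leq s\leq\frac43,\\
(0,\,0),&s\geq\frac43 .
\end{cases}
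\]
Note that $0\leq\beta\leq\alpha$. For $\zeta\in L^2(\O)$, let $\xi\in H_0^1(\O)$ be the unique solution of
\begin{equation}\label{weak}
\int_\O v\<\n\xi,\n\psi\>=\int_\O v\Big(\beta(\zeta)\<\w,\n\psi\>+\big(n\alpha(\zeta)-\tfrac12\beta(\zeta)\tau\big)\psi\Big)\quad\text{for all }\psi\in H^1_0(\O).
\end{equation}
The map $\zeta\mapsto\xi$ is continuous on $L^2$, and its image is bounded in $H_0^1$. By Schauder's theorem it has a fixed point $\xi$, which is a weak solution of \eqref{bvp}. Taking $\psi=\min\{\xi,0\}$ and $\psi=(\xi-\frac43)_+$ in \eqref{weak} shows that $0\leq\xi\leq\frac43$.

Theorem \ref{formula} applies to this $\xi$, and \eqref{bvp} says that
\begin{equation}\label{trace}
\tr P=-n\alpha+\tfrac12\beta\tau=-\tr B .
\end{equation}
We may take $(\alpha',\beta')=(-\frac12,\frac12)$ on $\{\xi\leq1\}$ and $(\alpha',\beta')=(-\frac32,-\frac32)$ on $\{\xi>1\}$.

\medskip
{\it Step 2. The signs of $G$ and $F$.} All statements in this step hold almost everywhere. By \eqref{trace}, $Q(P+B)=|P+B|^2$. Hence
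\begin{equation}\label{G1}
G=|P+B|^2+E(Y,Y)\geq0\qquad\text{on }\{\xi\leq1\}.
\end{equation}
On $\{\xi>1\}$ we have $\alpha=\beta$, so $Y+\alpha\w=\n\xi$. Since $|\w\wedge Y|=|\w\wedge\n\xi|\leq|\n\xi|$,
\begin{equation}\label{G2}
G\geq2m|\n\xi|^2-2|\w\wedge Y|^2\geq2|\n\xi|^2\qquad\text{on }\{\xi>1\}.
\end{equation}

We claim that
\begin{equation}\label{Fpos}
F\geq\tfrac43\alpha^2\qquad\text{on }\{K\leq0\}.
\end{equation}
Write $F=Q(P)+\gamma\tr P+E(Y,Y)+R$. From $|P|^2\geq\frac1n(\tr P)^2$, \eqref{trace}, $\beta\tau\leq\alpha$ and $n\geq3$ we get
\begin{align*}
Q(P)+\gamma\tr P&\geq-\frac mn(\tr P)^2+\gamma\tr P\\
&=\Big(n\alpha-\frac{\beta\tau}2\Big)\Big(m\alpha-\frac{n+1}{2n}\beta\tau\Big)\geq\frac52\cdot\frac43\,\alpha^2=\frac{10}3\alpha^2 .
\end{align*}
It therefore suffices to show that $R\geq-2\alpha^2$ on $\{K\leq0\}$. There are three cases.

If $\xi\leq1$, then
\[
R=\tfrac12y^2+\big((m+2-\tau)\beta-m\alpha\big)y .
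\]
Here $\alpha\geq\frac12$, so $K\leq0$ forces $y<0$. The coefficient of $y$ is at most $2\alpha$. Hence $R\geq\frac12y^2+2\alpha y\geq-2\alpha^2$.

If $1<\xi<\frac43$, then
\[
R=2(m-\tau)|Y|^2+\tfrac12y^2+(2m+2-3\tau)\alpha y .
\]
Here $\alpha=\beta>0$, so $K\leq0$ means $y\leq-m\alpha\leq-2\alpha$. As $|Y|\geq|y|$,
\[
R\geq|y|\Big((2m-2\tau+\tfrac12)|y|-(2m+2-3\tau)\alpha\Big)\geq(2m-1-\tau)\alpha|y|\geq0 .
\]

Finally, on $\{\xi=\frac43\}$ we have $Y=0$, and so $R=0$. This proves \eqref{Fpos}.

\medskip
{\it Step 3. Conclusion.} Since $H>0$, we have $-Hz^2-2\sqrt Vz\leq V/H$. Inserting \eqref{G1}, \eqref{G2} and \eqref{Fpos} into \eqref{reilly}, and recalling that $V\geq1$, we arrive at
\begin{equation}\label{final}
m\int_M\Big(\frac VH-V_\nu\Big)\geq\int_{\{K>0\}}K\mu_a+2\int_{\{K>0,\ \xi>1\}}|\n\xi|^2+\frac43\int_{\{K\leq0\}}\alpha^2\geq0 .
\end{equation}
This is \eqref{HK}.

Suppose that equality holds. Then all three integrals on the right of \eqref{final} vanish. On $\{K\leq0\}$ we get $\alpha=0$, hence $\xi=\frac43$ and $\n\xi=0$ a.e. Together with the vanishing of the second integral, this shows that $(\xi-1)_+\in H_0^1(\O)$ has zero gradient. Thus $\xi\leq1$ and $\alpha\geq\frac12$ a.e., so $\{K\leq0\}$ is a null set. The first integral now gives $\mu_a=0$ a.e.\ in $\O$. By \eqref{riccati}, $\n^2r=\coth r\,(g-dr^2)$ at each regular point where $\mu_a=0$. Hence $\n^2V=Vg$ a.e.\ in $\O$. Lemma \ref{QXlemma} then shows that $\De V=nV$ and that $\O$ is isometric to a geodesic ball of $\HH^n$.

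\medskip
For the converse, in any dimension $n\geq2$, let $\O$ be a hyperbolic ball of radius $\rho$ on which $\De V=nV$. Let $t$ be the distance to its center, and put $f=\cosh t/\cosh\rho$. Then $\De f=nf$, and on $M$ we have $f=1$ and $f_\nu=1/H$. Green's formula, justified by \eqref{flux}, gives $\int_MV/H=\int_MV_\nu$. Lastly, if $N=\O$ is a hyperbolic ball, then $r$ is the hyperbolic distance, so $\De V=nV$. The proof of Theorem \ref{main} is complete. \qed

\section{Counterexamples}

This section contains the proof of Theorem \ref{counter}.

\medskip
\noindent{\it Proof of (i).} Fix $\rho>0$. Below, $c$ and $C$ are positive constants depending only on $n$ and $\rho$. Let $0<\delta<\rho/8$, and let $k\in C_c^\infty((0,\delta))$ satisfy $0\leq k\leq1$ and $k\not\equiv0$. On $\RR^n$ consider the smooth metric
\[
g=dt^2+\varphi(t)^2g_{\SS^{n-1}},\qquad\varphi''=(1-k)\varphi,\quad\varphi(0)=0,\quad\varphi'(0)=1 .
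\]
Then $t\leq\varphi\leq\sinh t$ and $1\leq\varphi'\leq\sqrt{1+\varphi^2}$. The curvature operator is diagonal. Radial planes have curvature $-1+k$, and tangential planes have curvature $(1-\varphi'^2)/\varphi^2$. Hence $-1\leq\Sect\leq0$ and $E\geq kg$.

Let $\O=\{t\leq\rho\}$, and take $p$ with $t(p)=\rho/4$. The boundary is umbilic with $H=\varphi'(\rho)/\varphi(\rho)>0$, so $\O$ is convex. By the Cartan-Hadamard theorem $V$ is smooth, and $\mu=\mu_a$. Moreover $r^m\leq J\leq\sinh^mr$.

Let $f=f(t)$ solve $\De f=nf$ with $f(\rho)=1$. Green's formula gives $\int_\O f\mu_a=\int_M(f'(\rho)V-V_\nu)$. Therefore
\begin{equation}\label{deficit}
\int_M\frac VH-n\int_\O V=\Big(\frac1H-f'(\rho)\Big)\int_MV-\int_\O(1-f)\mu_a .
\end{equation}
We have $0<f\leq1$ and $f'=n\varphi^{-m}\int_0^t\varphi^mf$. This gives first $0\leq f'\leq ntf$, then $f\geq c$, and then $f'\geq ct$. In particular $1-f\geq c$ on $\{t\leq3\rho/4\}$.

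The equations for $f$ and $\varphi$ imply $(\varphi^nf-\varphi^m\varphi'f')'=k\varphi^nf'$. Thus
\[
0\leq\frac1H-f'(\rho)=\frac1{\varphi^m\varphi'(\rho)}\int_0^\rho k\varphi^nf'\,dt\leq C\delta^2\int_\O k .
\]
On the other hand, the support of $k$ lies in $\{\rho/8<r<3\rho/8\}$. So \eqref{riccati} gives, on the shell $\{3\rho/8\leq r\leq\rho/2\}$,
\[
\mu_a(r,\theta)\geq c\int_{\rho/8}^{3\rho/8}k\big(\exp_p(s\theta)\big)\,ds .
\]
This shell is contained in $\{t\leq3\rho/4\}$. Integrating over it and using the bounds on $J$, we get $\int_\O(1-f)\mu_a\geq c\int_\O k$.

Since $\int_MV\leq C$, the left side of \eqref{deficit} is at most $(C\delta^2-c)\int_\O k$. Fix $\delta$ so small that this is negative. The conclusion persists when $k$ is replaced by $\varepsilon k$ with $0<\varepsilon\leq1$. As $\varepsilon\to0$, the metrics converge smoothly to that of the hyperbolic ball of radius $\rho$, and $H\to\coth\rho>1$. \qed

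\medskip
\noindent{\it Proof of (ii).} Choose a smooth $\varphi$ on $(-\infty,1]$ with $\varphi=1$ for $t\leq0$, $0\leq\varphi''\leq1$ and $\varphi'(1)>0$. Give $[-\Lambda,1]\times\SS^{n-1}$ the metric $dt^2+\varphi^2g_{\SS^{n-1}}$, and close the end $t=-\Lambda$ smoothly with a cap of nonnegative curvature. The resulting manifold $\O$ has $\Sect\geq-1$ and strictly convex boundary. Fix $p$ in $\{t=\frac12\}$. Then $\int_MV/H$ is bounded independently of $\Lambda$, whereas $\int_\O V\geq{\rm Vol}(\O)\to\infty$ as $\Lambda\to\infty$. \qed

\medskip
\noindent{\it Proof of (iii).} Write $x=(x_1,x_2)\in\RR^2\times\RR^{n-2}$. Let $\O$ be the closed $\varepsilon$-neighborhood of the unit circle in $\RR^2\times\{0\}$, and let $p$ lie on this circle. Now $c,C>0$ depend only on $n$. For small $\varepsilon$ we have $H\geq c/\varepsilon$ and $V\leq C$, so
\[
\int_M\frac VH\leq C\varepsilon\,|M| .
\]
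Shortest paths in $\O$ are $C^1$ (see \cite{ABB}), and their terminal tangents at $M$ satisfy $\<\sigma',\nu\>\geq0$. Formula \eqref{firstvar} does not depend on $(\star)$, so $V_\nu\geq0$ on $M$.

Let $x\in M$ satisfy $|x_1|\geq1+\varepsilon/2$. Write $x=e+\varepsilon\nu$ with $e$ on the circle, so that $a=\<e,\nu\>\geq\frac12$. The part $\{|x_1|>1\}$ of $M$ is strictly convex, so a shortest path cannot touch it before its endpoint. A shortest path from $p$ to $x$ therefore ends with a straight segment that starts at a point $x'$ with $|x'_1|\leq1$ and $|x'_2|\leq\varepsilon$. Hence
\[
\<x-x',\nu\>\geq(a+\varepsilon)-\big(a+\varepsilon\sqrt{1-a^2}\big)\geq\Big(1-\frac{\sqrt3}2\Big)\varepsilon .
\]
Every segment in $\O$ has length at most $C\sqrt\varepsilon$. By \eqref{firstvar}, $V_\nu(x)\geq c\sqrt\varepsilon\sinh r(x)$. The points $x$ of this kind with $r(x)\geq1$ have area at least $c|M|$. Thus
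\[
\int_MV_\nu\geq c\sqrt\varepsilon\,|M|>\int_M\frac VH
\]
for small $\varepsilon$. \qed

\end{document}
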